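\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,slashed,cite}

\begin{document}
\title{Muon pair production via $e^+e^-$ annihilation in a periodic laser field: the cross section summed over all exchanged photons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $e^+e^-\to(\gamma,Z)\to\mu^+\mu^-$ at leading order in a periodic plane wave with any polarization, any direction and any finite number of colours. All four leptons are dressed and their masses are kept. We prove that the rate summed over all exchanged photons equals the phase average of the vacuum rate at the instantaneous collision energy, up to an explicitly bounded error. No expansion in the laser amplitude is made, and the bound covers both the muon threshold and the $Z$ peak. For circular polarization we obtain the $Z$ line shape in closed form. At $10^7$~V/cm, where a reduction by orders of magnitude has been reported, the peak cross section changes by less than one part in $10^8$. The line broadens and splits only when the quiver momentum approaches the $Z$ width.
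\end{abstract}

\section{Introduction}
The solutions of the Dirac equation in a plane wave \cite{Volkov} allow a laser field to be included in a particle reaction to all orders \cite{NR,RMP}. The cross section then becomes an infinite sum over the number of exchanged photons. In weak, slowly varying fields this sum is expected to return the vacuum value, as in the Kroll--Watson sum rule \cite{KW}. It has also long been argued, semiclassically, that dressing the final particles hardly changes a total rate \cite{Becker,Akhmedov}.

Muon pair production in a laser field has been treated for positronium \cite{Ps}, for moderate intensities \cite{Ned} and for laser-boosted collisions \cite{Boost}. Ouali et al.\ \cite{Ouali} included both $\gamma$ and $Z$ exchange, for free muons and a circularly polarized wave perpendicular to the beams; see also \cite{Ouali2}. From truncated photon sums they concluded that the laser lowers the cross section by several orders of magnitude. They also observed numerically that the complete sum restores the vacuum value, and stated that it does so at any field strength.

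Two recent papers go further. Chen, Lv and Fu \cite{Chen} considered resonant $Z$ production in a circularly polarized wave parallel to the beams. Mahlin, Villalba-Ch\'avez and M\"uller \cite{Mahlin} dressed all four leptons near the muon threshold, for photon exchange, circular polarization and perpendicular incidence, with the propagator fixed at its central value. They checked numerically that their results are well approximated by a phase average of the vacuum cross section, their Eq.~(15). This is the closest earlier result. To our knowledge, no proof or error bound for such a formula has been given.

Here we prove a phase-average formula with explicit errors, Eq.~\eqref{main}. It includes $\gamma$ and $Z$ exchange, dressed muons and the full photon-number dependence of the propagators, for any geometry and polarization. We use light-front spinors \cite{LB}, the Gaussian momentum integration known from the polarization operator \cite{BMS,Meuren1} and its vector--axial analogue \cite{Meuren2}, and Husimi's phase-space distribution \cite{Husimi}. These tools are known. The new results are the inequalities \eqref{Emu}, \eqref{main} and \eqref{eps}, and their consequences.

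Section 2 contains the derivation, Section 3 the applications, and Section 4 the conclusion. We use $\hbar=c=1$, $e^2=4\pi\alpha$ and the metric $(1,-1,-1,-1)$. The muon mass is $m$, and $M,\Gamma$ are the mass and width of the $Z$. As in \cite{Ouali}, we work in the Born approximation, with a fixed width and without Higgs exchange.

\section{Outline of the theory}
\subsection{Laser field and wave functions}
Let $P=p_-+p_+$ be the total free momentum of the beams and $s=P^2$. In the rest frame of $P$ we take $k=\omega(1,0,0,-1)$. We write $p^\pm=p^0\pm p^3$ and represent a real transverse vector by the complex number $p^1+ip^2$. With $X$ the space-time point, the wave is described by
\begin{equation}
\nu=2k\cdot P,\qquad \tau=\frac{k\cdot X}{\nu},\qquad
a(\tau)=e(A^1+iA^2)=\sum_{0<|l|\le N}a_l\,e^{il\nu\tau}. \label{wave}
\end{equation}
A dot denotes $d/d\tau$, $\langle\cdot\rangle$ is the average over a period, and $\|f\|^2=\langle|f|^2\rangle$. We define
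\begin{equation}
a_{\rm m}=\max|a|,\qquad \dot a_{\rm m}=\max|\dot a|,\qquad
\chi=\frac{\dot a_{\rm m}}{m^3},\qquad \Omega=\frac{\sqrt{a_{\rm m}\dot a_{\rm m}}}{m}.
\end{equation}
If $\mathcal E$ is the peak electric field, then $\dot a_{\rm m}=2\sqrt s\,e\mathcal E$. We assume $\chi\le1$, which at the $Z$ peak allows fields up to $3\times10^{17}$~V/cm.

In the chiral representation, ordered as $(L;R)$, the free spinors with transverse momentum $\rho$ are
\begin{equation}
u_\uparrow=\frac{(m,0;\,p^+,\rho)^T}{\sqrt{p^+}},\qquad
u_\downarrow=\frac{(-\rho^*,p^+;\,0,m)^T}{\sqrt{p^+}}. \label{spinors}
\end{equation}
The spinors $v_{\uparrow,\downarrow}$ follow by $m\to-m$. Since $\slashed k u$ does not depend on $\rho$, the Dirac equation in the wave is solved by the Volkov state
\begin{equation}
\psi=u\big|_{\rho=p_\perp+a(\tau)}\exp\Big[-\frac i2p^+X^-+i\mathbf p_\perp\!\cdot\mathbf X_\perp-\frac i2\int\frac{m^2+|p_\perp+a|^2}{p^+}\,dX^+\Big].
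\end{equation}
For an antiparticle, replace $u$ by $v$ and $a$ by $-a$, and conjugate the exponential.

Let the electron have transverse momentum $p_\perp$ and fraction $x_e=p_-^+/P^+$, and put $w_e=x_e(1-x_e)$. The incoming pair carries the phase $\exp(-i\int_0^\tau s(t)\,dt)$, where
\begin{equation}
s(\tau)=\frac{m_e^2}{w_e}+|\zeta(\tau)|^2,\qquad \zeta(\tau)=\frac{p_\perp+a(\tau)}{\sqrt{w_e}} . \label{stau}
\end{equation}
Thus $s(\tau)\ge4m_e^2$ is the instantaneous squared collision energy. The effective momenta $q_\pm$ satisfy $q_\pm^2=m_*^2=m_e^2+\|a\|^2$ and $(q_-+q_+)^2=s_*=\langle s(\tau)\rangle$. After the absorption of $n$ photons the boson has momentum $Q_n=q_-+q_++nk$, with $Q_n^2=s_n=s_*+n\nu$. For a periodic function $f$ we define coefficients $[f]_n$ by
\begin{equation}
f(\tau)\,e^{-i\int_0^\tau s(t)dt}=\sum_n[f]_n\,e^{-is_n\tau},\qquad\text{so that}\qquad \sum_n|[f]_n|^2=\|f\|^2 . \label{coef}
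\end{equation}
We assume $\varsigma=\min_n|s_n|>0$. At $s_n=0$ the exchanged photon is real and the Born amplitude in an infinite wave is singular.

\subsection{Transition amplitude and cross section}
The chiral couplings of the $Z$ are $g_R=e\tan\theta_W$ and $g_L=g_R-e/\sin2\theta_W$. Let $J_{\gamma,n}$ and $J_{Z,n}$ be the components with momentum $Q_n$ of the two annihilation currents, couplings included. Up to a phase, the matrix element is $\int d^4X\sum_{h=L,R}\bar\psi_{\mu^-}\slashed{\mathcal B}_hP_h\psi_{\mu^+}$, where $P_h$ is the chiral projector, $\mathcal B_h=\sum_n\mathcal B_{h,n}e^{-iQ_n\cdot X}$, and
\begin{equation}
\mathcal B_{h,n}=\frac{eJ_{\gamma,n}}{s_n}+\frac{g_h}{s_n-s_Z}\Big(J_{Z,n}-\frac{Q_n\cdot J_{Z,n}}{s_Z}\,Q_n\Big),\qquad s_Z=M^2-iM\Gamma . \label{field}
\end{equation}
We decompose this field as
\begin{equation}
\mathcal B_{h,n}=b_{h,n}+c_{h,n}\,k/\nu+d_{h,n}Q_n ,
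\end{equation}
with $b_{h,n}$ transverse. Put $b_{h\pm}=b_h^1\pm ib_h^2$, $d=d_R-d_L$ and $b(\tau)=\sum_nb_ne^{-is_n\tau}$, and likewise for $c$ and $d$. Without indices, $b$ denotes the four components $b_{h\pm}$ and $c$ the two components $c_h$.

Let the muon have fraction $x$ and transverse momentum $r$, and put $\bar x=1-x$, $w=x\bar x$ and $\rho=r+a(\tau)$. The total kinetic momentum $\Pi$ of the muons has square $s_\mu(\tau)=(m^2+|\rho|^2)/w$, and $Q_n=\Pi+(s_n-s_\mu)k/\nu$. The vertex $\bar u\slashed kP_hv$ is independent of $\tau$, so the second part of $Q_n$ contributes a total derivative. By the Dirac equation, the first part turns the $d_h$ terms into $m\,d\,\bar u\gamma^5v$. Multiplying out the spinors \eqref{spinors} for the labels $\uparrow\uparrow,\downarrow\downarrow,\uparrow\downarrow,\downarrow\uparrow$ gives the vertices $w^{-1/2}\mathcal M_j(\tau;\rho)$, with
\begin{equation}
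\begin{aligned}
\mathcal M_1&=wc_R+x\rho\,b_{R-}-\bar x\rho^*b_{R+}+m^2d, &\quad
\mathcal M_3&=m\,(xb_{R-}+\bar xb_{L-}-\rho^*d),\\
\mathcal M_2&=wc_L-\bar x\rho\,b_{L-}+x\rho^*b_{L+}-m^2d, &
\mathcal M_4&=-m\,(\bar xb_{R+}+xb_{L+}+\rho\,d).
\end{aligned}\label{table}
\end{equation}

We use the flux of \cite{Ouali,Chen,Mahlin}, so that the total cross section is
\begin{equation}
\sigma=R/\mathcal F,\qquad \mathcal F=4\sqrt{(q_-\cdot q_+)^2-m_*^4}=2\sqrt{s_*(s_*-4m_*^2)} .
\end{equation}
The rate per unit volume is
\begin{equation}
R=\lim_{L\to\infty}\int_0^1\frac{dx}{w^2}\int\frac{d^2r}{16\pi^3}\sum_{j=1}^4
\Big|\int d\tau\,\varphi_L(\tau)\,\mathcal M_j\big(\tau;r+a(\tau)\big)\,e^{i\int_0^\tau s_\mu}\Big|^2, \label{rate}
\end{equation}
where $\varphi_L$ is a Gaussian of width $L$ with $\int\varphi_L^2=1$. The average over incoming spins is understood in every expression quadratic in $\mathcal B$. In vacuum, $R$ equals $R_0(s)=2\sqrt{s(s-4m_e^2)}\,\sigma_0(s)$, with $\sigma_0$ the usual Born cross section.

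Let $R_{\rm free}$ be the rate with dressed electrons and free muons, which is the model of \cite{Ouali}. Each harmonic then contributes the standard two-body rate
\begin{equation}
\frac{\beta}{6\pi}\Big[(s_n+2m^2)|\mathcal B_V|_T^2+(s_n-4m^2)|\mathcal B_A|_T^2+\frac{6m^2}{s_n}|Q_n\cdot\mathcal B_A|^2\Big]. \label{free1}
\end{equation}
Here $\mathcal B_{V,A}=(\mathcal B_{R,n}\pm\mathcal B_{L,n})/2$ and $|\mathcal B|_T^2=\frac12(|b_+|^2+|b_-|^2)+|c|^2/4s_n$. The velocity is $\beta=\sqrt{1-4m^2/s_n}$ for $s_n>4m^2$ and zero otherwise.

The annihilation vertices are the complex conjugates of \eqref{table}, with $m_e,x_e,p_\perp+a$ in place of $m,x,\rho$. Hence the components of $\mathcal B_{h,n}$ are linear combinations of $[1]_n$, $[\zeta]_n$ and $[\zeta^*]_n$. The coefficients are rational in $s_n$. On the real axis, those of $b_n$, $d_n$ and $c_n/s_n$ have at most a simple pole, at $s_n=0$. For fixed incoming spins, \eqref{table} shows that the three terms lie in different sectors among $b_+$, $b_-$ and $(c,d)$. These sectors do not interfere in \eqref{free1}. Therefore
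\begin{equation}
R_{\rm free}=\sum_{i=0,\pm}\sum_nG_i(s_n)\,|[f_i]_n|^2,\qquad f_0=1,\quad f_+=\zeta,\quad f_-=\zeta^*, \label{free2}
\end{equation}
where $G_i$ is \eqref{free1} evaluated on the coefficient of $[f_i]_n$. Each $G_i$ is $\beta$ times a rational function and does not depend on the wave. Applying \eqref{free2} in vacuum to a pair with the instantaneous momenta gives
\begin{equation}
\sum_iG_i\big(s(\tau)\big)\,|f_i(\tau)|^2=R_0\big(s(\tau)\big). \label{local}
\end{equation}
For $m_e=0$, let $\sigma_{R,L}$ be the vacuum cross sections for fully polarized beams, so that $\sigma_0=(\sigma_R+\sigma_L)/4$. Then
\begin{equation}
G_0=4w_es\,\sigma_0,\qquad G_+=\tfrac12(\bar x_e^2\sigma_R+x_e^2\sigma_L),\qquad G_-=\tfrac12(x_e^2\sigma_R+\bar x_e^2\sigma_L). \label{G0}
\end{equation}

\subsection{Effect of the muon dressing}
Write the square in \eqref{rate} as an integral over $\tau$ and $\tau'=\tau-\theta$. Let $\hat a$ and $v$ be the mean and the variance of $a$ between $\tau'$ and $\tau$, and put $\Delta=a(\tau)-\hat a$. A tilde denotes the complex conjugate of a quantity taken at $\tau'$, with the same $\hat a$. With $\ell=r+\hat a$, the phase is $\theta(m^2+v+|\ell|^2)/w$, and
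\[
\int d^2\ell\,e^{i\theta|\ell|^2/w}\,\{1,\ |\ell|^2\}=\frac{i\pi w}{\theta+i0}\Big\{1,\ \frac{iw}{\theta+i0}\Big\}
\]
as distributions in $\theta$. The other monomials in $\ell,\ell^*$ that occur integrate to zero. The symmetry $x\leftrightarrow\bar x$ lets us replace $x,\bar x$ by $\frac12$ and $x^2,\bar x^2$ by $\frac12-w$. We obtain
\begin{equation}
R=\frac{i}{16\pi^2}\int_0^1\frac{dx}{w}\Big\langle\int\frac{d\theta\,e^{i\theta(m^2+v)/w}}{\theta+i0}
\Big[\sum_j\mathcal M_j\tilde{\mathcal M}_j+\frac{iw}{\theta+i0}\Big((\tfrac12-w)\,b\cdot\tilde b+2m^2d\tilde d\Big)\Big]\Big\rangle, \label{exact0}
\end{equation}
where $\mathcal M_j$ is now evaluated at $\rho=\Delta$. The same formula with $v=0$ and $\Delta=\tilde\Delta=0$ gives $R_{\rm free}$. Since $v=O(\theta^2)$ and $\Delta,\tilde\Delta=O(\theta)$, the difference has no singularity at $\theta=0$.

The $x$ integrals are, for $j=-1,0,1$,
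\begin{equation}
F_j(y)=\int_0^1dx\,w^je^{iy/w}=2\int_4^\infty\frac{e^{iyt}\,dt}{t^{j+3/2}\sqrt{t-4}} .
\end{equation}
They satisfy $F_j(-y)=F_j(y)^*$, and $F_j'=iF_{j-1}$ for $j=0,1$. For $y>0$, turn the contour to $t=4+i\eta$ with $\eta>0$. There $|t|\ge4$, $|t-4|\ge\eta$ and $|t/(t-4)|^{1/2}\le1+2\eta^{-1/2}$, so
\begin{equation}
|F_j(y)|\le4^{-j-1}\sqrt{\pi/|y|},\qquad |F_{-1}'(y)|\le4\sqrt{\pi/|y|}+2/|y| . \label{Fb}
\end{equation}
Below, $F_j$ has the argument $\theta(m^2+v)$, and $\Phi_j=F_j-F_j(\theta m^2)$. We abbreviate $U_h=\Delta b_{h-}$, $W_h=\Delta^*b_{h+}$, $Y_+=\Delta d$ and $Y_-=\Delta^*d$. Inserting \eqref{table} into \eqref{exact0} gives the exact result
\begin{equation}
R=R_{\rm free}+\frac{i}{16\pi^2}\Big\langle\int_{-\infty}^{\infty}\frac{d\theta}{\theta}\,(K_1+K_2+K_3+K_4+K_5)\Big\rangle, \label{exact}
\end{equation}
with
\begin{align*}
K_1={}&\frac i\theta\Big[(\tfrac12\Phi_0-\Phi_1)\,b\cdot\tilde b+2m^2\Phi_0\,d\tilde d\Big],\\
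K_2={}&m^2\Phi_{-1}\Big[\tfrac12b\cdot\tilde b+2m^2d\tilde d\Big]\\
&+m^2\Phi_0\Big[(c_R-c_L)\tilde d+d(\tilde c_R-\tilde c_L)-\sum_\pm(b_{R\pm}-b_{L\pm})(\tilde b_{R\pm}-\tilde b_{L\pm})\Big],\\
K_3={}&\Phi_1\,c\cdot\tilde c,\\
K_4={}&\tfrac12F_0\Big[c_R(\tilde U_R-\tilde W_R)-c_L(\tilde U_L-\tilde W_L)\Big]\\
&+\tfrac12m^2F_{-1}\sum_h\Big[d(\tilde U_h-\tilde W_h)+b_{h+}\tilde Y_+-b_{h-}\tilde Y_-\Big]+\text{mirror},\\
K_5={}&F_{-1}\Big[\tfrac12\sum_h(U_h\tilde U_h+W_h\tilde W_h)+m^2\sum_\pm Y_\pm\tilde Y_\pm\Big]-F_0\sum_h(U_h+W_h)(\tilde U_h+\tilde W_h).
\end{align*}
``Mirror'' means the preceding terms of $K_4$ with the tilde moved to the other factor of each product.

We now bound these five terms. From $|a(t)-a(t')|\le\dot a_{\rm m}|t-t'|$ we have
\[
v\le\dot a_{\rm m}^2\theta^2/12,\qquad |\Delta|,|\tilde\Delta|\le\Delta_{\rm m}(\theta)=\min(2a_{\rm m},\,\dot a_{\rm m}|\theta|/2).
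\]
Put $y=m^2|\theta|$, $\kappa=\sqrt{\pi/y}$ and $y_0=(6/\chi^2)^{1/3}$. Then \eqref{Fb} gives $|F_j|\le4^{-j-1}\kappa$ and
\[
|\Phi_j|\le2\cdot4^{-j-1}\kappa\,\min(1,\,y^3/y_0^3),
\]
with an additional term $\chi^2y^2/6$ when $j=-1$ and $y<y_0$. Integrating these powers over the real line and using $\chi\le1$, we find
\begin{equation}
\begin{aligned}
4^{j+1}\int\frac{|\Phi_j|}{|\theta|}\,d\theta&\le\frac{48\sqrt\pi}{5\cdot6^{1/6}}\chi^{1/3}+\frac{\chi^{2/3}}{6^{1/3}}\le14\chi^{1/3},\\
4^{j+1}\int\frac{|\Phi_j|}{\theta^2}\,d\theta&\le\frac{16\sqrt\pi}{3\sqrt6}\,m^2\chi\le4m^2\chi^{1/3}\qquad(j=0,1),\\
\int\frac{\kappa\Delta_{\rm m}}{|\theta|}\,d\theta&=8\sqrt\pi\,\Omega\le15\,\Omega,\qquad
\int\frac{\kappa\Delta_{\rm m}^2}{|\theta|}\,d\theta=\frac{32\sqrt\pi}{3}a_{\rm m}\Omega\le19\,a_{\rm m}\Omega .
\end{aligned}\label{ints}
\end{equation}
These estimates also justify the order of integration in \eqref{exact}. First keep $L$ finite and restrict $x$ to $w\ge1/t_0$. The inequalities leading to \eqref{Fb} also hold on the line $t=t_0+i\eta$, so the truncated $F_j$ obey \eqref{Fb} with an extra factor 2. The limit $t_0\to\infty$ is monotone in each of the two rates. In their difference, both it and the limit $L\to\infty$ are dominated.

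Define
\begin{equation}
B^2=\sum_n|b_n|^2,\qquad C^2=\sum_n|c_n|^2,\qquad
D^2=\max\Big\{\sum_n\frac{|c_n|^2}{4s_n^2},\ \frac12\sum_n|d_n|^2\Big\}.
\end{equation}
At fixed $\theta$, apply the Cauchy--Schwarz inequality to the averages over $\tau$ and over spins. By \eqref{ints}, the moduli of $\langle\int K_i\,d\theta/\theta\rangle$ are at most
\begin{align*}
K_1&:\ m^2\chi^{1/3}\big(\tfrac34B^2+4m^2D^2\big), &
K_2&:\ 14m^2\chi^{1/3}\big(B^2+CD+4m^2D^2\big),\\
K_4&:\ \tfrac{15\sqrt2}{4}\,\Omega B\big(C+16m^2D\big), &
K_5&:\ 19a_{\rm m}\Omega\big(B^2+4m^2D^2\big).
\end{align*}
In $K_3$ we write $c=i\partial_\tau\sum_nc_ns_n^{-1}e^{-is_n\tau}$, where the sum has norm at most $2D$, and integrate by parts at fixed $\tau'$. There are no boundary terms, because $\Phi_1/\theta$ is continuous and vanishes at infinity. Since $\partial_\tau(\theta v)=|\Delta|^2$,
\[
\partial_\tau\frac{\Phi_1}{\theta}=-\frac{\Phi_1}{\theta^2}+\frac i\theta\big(m^2\Phi_0+|\Delta|^2F_0\big).
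\]
So $K_3$ contributes at most $(7.5\,m^2\chi^{1/3}+9.5\,a_{\rm m}\Omega)\,CD$. Adding the five bounds proves, at every collision energy,
\begin{equation}
|R-R_{\rm free}|\le E_\mu=\frac{22\,(m^2\chi^{1/3}+a_{\rm m}\Omega)(B^2+CD+4m^2D^2)+6\,\Omega B\,(C+16m^2D)}{16\pi^2}. \label{Emu}
\end{equation}

\subsection{Summation over the exchanged photons}
It remains to sum \eqref{free2}. We first bound the distant harmonics. Let $[s_c-\delta,s_c+\delta]$ be the range of $s(\tau)$. Choose an interval
\[
I=[s_1,s_2]=[s_c-\delta_1,s_c+\delta_1],\qquad \delta<\delta_1<s_c,\qquad q=1-\delta/\delta_1 .
\]
This is always possible for $m_e>0$. For $m_e=0$ we assume $\min s(\tau)>0$.

By the maximum principle, a trigonometric polynomial of degree $N$ is bounded at distance $\eta$ from the real axis by $e^{N\nu\eta}$ times its maximum on that axis. The $f_i$ have degree at most $N$, and $s(\tau)-s_c$ has degree at most $2N$. In $[f_i]_n=\langle f_i\exp(i\int_0^\tau(s_n-s(t))dt)\rangle$ the integrand is entire and periodic. Shifting $\tau$ by $i\eta\,{\rm sgn}(s_n-s_c)$ gives
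\[
|[f_i]_n|\le e^{N\nu\eta}\max|f_i|\,\exp\big[-\eta\big(|s_n-s_c|-\delta e^{2N\nu\eta}\big)\big].
\]
Take $\eta=q/4N\nu$ and use $(1-q)e^{q/2}\le1-q/2$. Then
\begin{equation}
|[f_i]_n|^2\le2\max|f_i|^2\exp\Big(-\frac{q^2|s_n-s_c|}{4N\nu}\Big)\qquad\text{for }s_n\notin I. \label{tail}
\end{equation}

Next we compare a sum over harmonics with a phase average. For a real function $G$ on the line and a smooth periodic $f$, put
\[
\mathcal D=\Big|\sum_nG(s_n)|[f]_n|^2-\big\langle G(s(\tau))|f|^2\big\rangle\Big|,\qquad
\Lambda=\max|\dot s|,\qquad \Sigma=\sqrt\Lambda\,\|f\|+\|\dot f\| .
\]
We show that
\begin{subequations}\label{lemma}
\begin{align}
\mathcal D&\le\Sigma^2\sup|G''|+\|f\|\,\|\dot f\|\sup|G'| &&\text{if $G'$ is bounded and Lipschitz},\label{lemA}\\
\mathcal D&\le3H\|f\|^{3/2}\Sigma^{1/2} &&\text{if }|G(\lambda)-G(\lambda')|\le H|\lambda-\lambda'|^{1/2}.\label{lemB}
\end{align}
\end{subequations}
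The argument works with any positive upper bound on $|\dot s|$ in place of $\Lambda$, so we may assume $\Lambda>0$. Let $\varphi$ be the centred real Gaussian with $\int\varphi^2=1$, $\int\tau^2\varphi^2=1/2\Lambda$ and $\int\dot\varphi^2=\Lambda/2$. Let $\psi_t(\tau)$ be $\varphi(\tau-t)$ times the function expanded in \eqref{coef}. Its unitary Fourier transform is
\[
\hat\psi_t(\lambda)=\sum_n[f]_n\,\hat\varphi(\lambda-s_n)\,e^{i(\lambda-s_n)t}.
\]
Let $d\mu$ be the measure $|\hat\psi_t(\lambda)|^2d\lambda$, averaged over one period in $t$. It is positive, with total mass $\|f\|^2$. We use three facts.

(i) The $t$ average removes the cross terms, so $\int G(\lambda)\,d\mu=\sum_n|[f]_n|^2(G*\hat\varphi^2)(s_n)$. Here $\hat\varphi^2$ is a centred probability density of variance $\Lambda/2$.

(ii) Up to a phase, $(i\partial_\tau-s(t))\psi_t$ equals $[i\dot\varphi+(s(\tau)-s(t))\varphi]f+i\varphi\dot f$. Also $\int dt\,\varphi^2(\tau-t)\,(s(\tau)-s(t))^2\le\Lambda/2$. Plancherel's theorem and the triangle inequality then give $\int(\lambda-s(t))^2d\mu\le\Sigma^2$.

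(iii) The same expression gives the first moment, and hence
\begin{multline*}
\int\big[G(s(t))+G'(s(t))(\lambda-s(t))\big]d\mu\\
=\Big\langle\int dt\,\varphi^2(\tau-t)\Big\{\big[G(s(t))+G'(s(t))(s(\tau)-s(t))\big]|f(\tau)|^2+G'(s(t))\,{\rm Re}(if^*\dot f)\Big\}\Big\rangle .
\end{multline*}

Taylor's theorem, applied once in each step, gives errors $\frac12\sup|G''|$ times $\frac\Lambda2\|f\|^2$, $\Sigma^2$ and $\frac\Lambda2\|f\|^2$. The last term in (iii) is at most $\|f\|\|\dot f\|\sup|G'|$. Since $\Lambda\|f\|^2\le\Sigma^2$, this proves \eqref{lemA}. For \eqref{lemB}, omit the terms with $G'$. By H\"older's inequality, each of the three steps then costs at most $H\|f\|^{3/2}\Sigma^{1/2}$.

On $I$, each $G_i$ is H\"older continuous with exponent $\frac12$, and it is smooth if $4m^2\notin I$. Let $\bar G_i$ equal $G_i$ on $I$ and continue it outside by constants for \eqref{lemB}, or along its tangents for \eqref{lemA}. Let $E_e$ be the sum over $i=0,\pm$ of the chosen bound \eqref{lemma} for the pair $(\bar G_i,f_i)$. It involves $G_i$ only on $I$. Combining \eqref{free2}, \eqref{local}, \eqref{Emu} and \eqref{lemma} gives our main result.

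\medskip\noindent\textbf{Theorem.} \emph{For every wave \eqref{wave} with $\chi\le1$, and all incoming momenta with $\varsigma>0$, the Born cross section with four dressed leptons, summed over all exchanged photons, satisfies}
\begin{equation}
\boxed{\ \Big|\,\mathcal F\sigma-\big\langle R_0(s(\tau))\big\rangle\Big|\le E_\mu+E_e+T\ }\qquad
T=\sum_i\sum_{s_n\notin I}\big|G_i(s_n)-\bar G_i(s_n)\big|\,|[f_i]_n|^2 . \label{main}
\end{equation}

Put $\Xi=q^2\delta_1/4N\nu$. By \eqref{tail}, $T=O(e^{-\Xi})$, and the harmonics outside $I$ add $O(\varsigma^{-2}e^{-\Xi})$ to $B^2$, $C^2$ and $D^2$. By \eqref{coef}, the contribution of those inside $I$ is bounded independently of $\omega$. Now let $\omega\to0$ with the momenta and the amplitudes $a_l$ fixed, keeping $\varsigma$ above some power of $\omega$. The quantities $\chi$, $\Omega^2$ and $\Lambda$ are proportional to $\omega$. The error in \eqref{main} is therefore $O(\omega^{1/4})$ at any energy and any amplitude. It is $O(\omega^{1/3})$ if $s(\tau)$ never equals $4m^2$.

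At high energy, \eqref{Emu} becomes a simple relative bound. Set $m_e=0$, suppose $s_1\ge10^3m^2$, and leave out the exponentially small harmonics outside $I$. The incoming currents are conserved, so $c_{h,n}=-2s_nd_{h,n}$ and $D\le C/2s_1$. With $\mathcal N=2s_1B^2+C^2$ we get
\[
B^2+CD+4m^2D^2\le\frac{1.002\,\mathcal N}{2s_1},\qquad B(C+16m^2D)\le\frac{1.008\,\mathcal N}{\sqrt{8s_1}} .
\]
Equation \eqref{free1} and $\beta^3\ge1-6m^2/s_1$ give $R_{\rm free}\ge0.994\,\mathcal N/48\pi$. Hence, up to the exponentially small terms,
\begin{equation}
|R-R_{\rm free}|\le\varepsilon_\mu R_{\rm free},\qquad
\varepsilon_\mu=11\,\frac{m^2\chi^{1/3}+a_{\rm m}\Omega}{s_1}+2.1\,\frac{\Omega}{\sqrt{s_1}} . \label{eps}
\end{equation}

\section{Results and discussion}
We begin with two checks of \eqref{exact0}. For $a=0$, the residue at $\theta=0$ gives $R=(8\pi)^{-1}\int dx\,w^{-1}\sum_j|\mathcal M_j|^2$, averaged over the circle $|\rho|^2=ws-m^2$. This reproduces \eqref{free1}, with the vector factor $\beta(3-\beta^2)/2$ and the axial factor $\beta^3$. If instead $\mathcal B$ is an unpolarized real photon of unit amplitude, an integration by parts at fixed $\tau+\tau'$ turns the square bracket into $4wm^2-(1-2w)|a(\tau)-a(\tau')|^2$. This is the known integrand of nonlinear Breit--Wheeler pair creation (cf.\ \cite{Meuren1}).

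\paragraph{Size of the errors.}
For a circularly polarized monochromatic wave, $a_{\rm m}=e\mathcal E/\omega$. Let $\vartheta$ be the angle between the wave and the beam axis, and set $m_e=0$. With a suitable origin of $\tau$, Eq.~\eqref{stau} becomes
\begin{equation}
s(\tau)=s_*+\delta\cos\nu\tau,\qquad s_*=s+\frac{4a_{\rm m}^2}{\sin^2\vartheta},\qquad \delta=\frac{4a_{\rm m}\sqrt s}{\sin\vartheta}. \label{circ}
\end{equation}
We take $m=105.66$~MeV, $M=91.186$~GeV, $\Gamma=2.4952$~GeV and $\sin^2\theta_W=0.23126$, as in \cite{Ouali}. For $\sqrt s=M$, $\vartheta=90^\circ$ and $\delta_1=s_*/10$, direct substitution gives:
\begin{center}
\begin{tabular}{cccccc}
\hline
$\mathcal E$ [V/cm]&$\omega$ [eV]&$a_{\rm m}$&$\delta/M\Gamma$&$\varepsilon_\mu$&$E_e/R_0(M^2)$\\
\hline
$10^7$&$0.117$&$1.7$ keV&$2.7\times10^{-6}$&$<6\times10^{-9}$&$<10^{-14}$\\
$5.9\times10^{13}$&$1.17$&$1$ GeV&$1.6$&$<1.2\times10^{-4}$&$<10^{-8}$\\
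\hline
\end{tabular}
\end{center}
The last column follows from \eqref{G0} and \eqref{lemA}, whose dominant term is $2\Lambda/(M\Gamma)^2$ with $\Lambda=\nu\delta$. In both rows $\Xi>10^8$. The distant harmonics thus matter only in exponentially narrow windows around $s_n=0$, which we exclude.

\paragraph{Weak fields.}
In the first row, the phase average differs from $R_0(M^2)$ by about $\frac12(\delta/M\Gamma)^2\approx4\times10^{-12}$ in relative terms. The bounds do not grow if $\mathcal E$ is lowered or $\omega$ is raised to $2$~eV. At the $Z$ peak we therefore have
\begin{equation}
|\sigma/\sigma_0-1|<10^{-8}\qquad\text{for }\ \mathcal E\le10^7\ {\rm V/cm},\quad 0.117\ {\rm eV}\le\omega\le2\ {\rm eV}.
\end{equation}
The reduction found in \cite{Ouali} measures the weight of the channels retained. Indeed, $|[1]_n|=|J_n(z)|$ with $z=\delta/\nu=2e\mathcal E/\omega^2$, so at large $z$ a fixed set of channels carries a weight of order $1/z\propto\omega^2/\mathcal E$. The values quoted there for $|n|\le40$ follow this law. They fall by a factor 10.4 when $\mathcal E$ rises from $10^6$ to $10^7$~V/cm, and by a factor 109 when $\omega$ is divided by ten.

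\paragraph{The $Z$ line shape.}
For massless leptons,
\begin{equation}
R_0(s)=\frac1{24\pi}\Big[4e^4+2e^2\gamma_1\,{\rm Re}\frac{s}{s-s_Z}+\gamma_2\Big|\frac{s}{s-s_Z}\Big|^2\Big], \label{R0}
\end{equation}
with $\gamma_1=(g_L+g_R)^2$ and $\gamma_2=(g_L^2+g_R^2)^2$. By \eqref{free1}, the muon mass multiplies this by a factor between $1-6m^2/s$ and 1. For the wave \eqref{circ},
\[
\mathcal G=\Big\langle\frac1{s(\tau)-s_Z}\Big\rangle=\frac{1}{\sqrt{(s_*-s_Z)^2-\delta^2}},\qquad {\rm Im}\,\mathcal G<0 .
\]
Partial fractions then give the complete photon sum in closed form, within the errors just stated:
\begin{equation}
\boxed{\ \sigma\simeq\frac{1}{24\pi\mathcal F}\Big[4e^4+2e^2\gamma_1\big(1+{\rm Re}(s_Z\mathcal G)\big)+\gamma_2\Big(1-\frac{{\rm Im}(s_Z^2\mathcal G)}{M\Gamma}\Big)\Big].\ } \label{shape}
\end{equation}
The Lorentzian $M^2\Gamma^2/|s-s_Z|^2$ is replaced by
\[
-M\Gamma\,{\rm Im}\,\mathcal G={\rm Re}\Big[\Big(1-i\,\frac{s_*-M^2}{M\Gamma}\Big)^2+\varkappa^2\Big]^{-1/2},\qquad
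\varkappa=\frac{\delta}{M\Gamma}\simeq\frac{4a_{\rm m}}{\Gamma\sin\vartheta},
\]
a profile familiar from modulation broadening in spectroscopy \cite{Wahlquist}. Its central value is $(1+\varkappa^2)^{-1/2}$. At fixed $\varkappa$ its curvature at the centre has the sign of $\varkappa^2-2$, so the line splits for $\varkappa>\sqrt2$. The central value is halved at $a_{\rm m}\simeq1.08\sin\vartheta$~GeV, which is $6\times10^{13}$~V/cm for $\omega=1.17$~eV and $\vartheta=90^\circ$. The complete sum therefore does depend on the field, contrary to the statement in \cite{Ouali}.

\paragraph{A limit on any suppression.}
Completing the square in \eqref{R0} gives
\[
R_0\ge\frac{e^4}{6\pi}\Big(1-\frac{\gamma_1^2}{4\gamma_2}\Big)\ge(1-3.2\times10^{-5})\,\frac{8\pi\alpha^2}{3}
\]
at every energy. Also $\mathcal F\le2s_*$. Up to this factor, the muon-mass factor and the error in \eqref{main}, no wave of the form \eqref{wave} can push $\sigma$ below the pure QED value $4\pi\alpha^2/3s_*$.

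\paragraph{Threshold region.}
Equation \eqref{main} with \eqref{lemB} holds with both masses, also when $s(\tau)$ crosses $4m^2$. It proves the phase average observed in \cite{Mahlin} as a low-frequency limit. It also supplies the correct weight: $\sigma_0(s(\tau))$ must be averaged with the factor $2\sqrt{s(\tau)(s(\tau)-4m_e^2)}/\mathcal F$, which is $1+O(a_{\rm m}/m)$ in their setting. Our bound is absolute. It does not describe the exponentially small tunnelling rate far below threshold, and it is not numerically tight at their x-ray frequency.

\paragraph{Collinear geometry.}
For $p_\perp=0$, $m_e\ne0$ and circular polarization, $s(\tau)$ is the constant $s_*=s(1+\xi^2)$, where $\xi=a_{\rm m}/m_e$. This is the laser-boosted energy of \cite{Boost}. Only $n=0,\pm1$ occur at the incoming vertex, and \eqref{main} gives
\begin{equation}
\sigma=\sigma_0(s_*)\sqrt{\frac{s_*-4m_e^2}{s_*-4m_e^2(1+\xi^2)}}+O(\omega^{1/3}).
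\end{equation}
Along $s_*=M^2$ the leading term grows with $\xi$ only through the flux, and by less than $1\%$ for $\xi\le10^4$. In the muon channel we thus do not find the plateau near twice the vacuum value that \cite{Chen} reports for inclusive $Z$ production.

\section{Conclusion}
We have summed the Born cross section of $e^+e^-\to(\gamma,Z)\to\mu^+\mu^-$ over all photons exchanged with a periodic plane wave at both vertices. The rate equals the phase average of the vacuum rate, with the proved error \eqref{main}. Optical and infrared fields up to $10^7$~V/cm leave the $Z$ peak unchanged to one part in $10^8$. When $4a_{\rm m}/\sin\vartheta$ reaches $\Gamma$, the resonance is lowered, broadened and eventually split, as described by \eqref{shape}. These statements concern the leading-order cross section in an ideal plane wave. At the highest fields considered, a prediction of event yields would also have to include radiation by the beams and the finite laser focus.

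\end{document}
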